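\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Nat}{{\mathbb N}}
\newcommand{\Bk}{{\mathcal B}}
\newcommand{\Fk}{{\mathcal F}}
\newcommand{\Mk}{{\mathcal M}}
\newcommand{\Nk}{{\mathcal N}}
\newcommand{\Uk}{{\mathcal U}}
\newcommand{\bob}{{\bf b}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\wtil}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Intervals of double zeros]{Intervals of double zeros of $\{-1,0,1\}$ power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

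\begin{abstract}
Let $\Om_2$ be the set of points of $(0,1)$ at which some power series with constant term $1$ and coefficients in $\{-1,0,1\}$ has a multiple zero. We prove that $[0.67,1)\subset\Om_2$. This confirms a numerical prediction of Shmerkin and Solomyak, who obtained the left endpoint $2^{-1/2}-4\times10^{-6}$ and found gaps above $0.6693$. We also prove that every non-isolated point of $\Om_2$ is a limit of interior points. Both results yield interior points of the connectedness loci for pairs of linear maps.
\end{abstract}

\maketitle

\section{Introduction}

Let
\[
\Bk=\Bigl\{1+\sum_{n=1}^\infty a_nx^n:\ a_n\in\{-1,0,1\}\Bigr\},
\]
and let
\[
\Om_2=\{\lam\in(0,1):\ f(\lam)=f'(\lam)=0\ \mbox{for some}\ f\in\Bk\}.
\]
A zero of order at least two will be called a double zero. The set $\Om_2$ is closed in $(0,1)$. Put $\alpha_2=\min\Om_2$ and $\wtil\alpha_2=\sup((0,1)\setminus\Om_2)$.

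Shmerkin and Solomyak \cite{SS} proved that $\alpha_2\approx0.6684756$, that $\Om_2$ is disconnected, and that
\[
0.669355\le\wtil\alpha_2\le2^{-1/2}-4\times10^{-6}=0.70710\ldots
\]
They conjectured that $\Om_2$ has infinitely many components, and this was recently proved by Espigul\'e \cite{E1}. They also made three predictions about the intervals in $\Om_2$: that the upper bound for $\wtil\alpha_2$ could be lowered to $0.7$; that in fact $\wtil\alpha_2\le0.67$; and that the main pieces of $\Om_2$ between the gaps contain intervals. As far as we know, these have remained open.

We prove that $\wtil\alpha_2<0.67$, so that $\wtil\alpha_2=0.669\ldots$. We also prove that $\Om_2$ is the closure of its interior, apart from possible isolated points, which we characterize. In particular, all six pieces of $\Om_2$ in the main theorem of \cite{SS} contain intervals. See Theorem~\ref{th-main}.

Double zeros are the obstruction to the transversality method for Bernoulli convolutions \cite{Sol}. Moreover, $\Om_2$ is the connectedness locus for pairs of affine maps whose common linear part is a Jordan block with a positive eigenvalue. There are two other planar loci: $\Mk$, for complex eigenvalues \cite{BH}, and $\Nk$, for distinct real ones. Calegari, Koch and Walker \cite{CKW} proved Bandt's conjecture \cite{Bandt} that the interior of $\Mk$ is dense away from the real axis; see \cite{E2} for larger sets of coefficients. Rosler \cite{Ros} proved the same for $\Nk$ away from the diagonal, up to isolated points. Our density theorem is the corresponding statement for the third locus. For the coefficients $0,\pm1,\pm2$, the set of double zeros is determined completely in \cite{E1}.

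A few words about the method. We use the \emph{traps} of \cite{CKW}: if two pieces of a nearly connected attractor are forced to cross, then the attractor is connected. Traps for a Jordan block appear in \cite[\S10]{CKW} as a way to certify real interior points of $\Mk$, and they are used at $2^{-1/2}$ in \cite{CW}. We construct one explicit polygon of trapped translations which works for a whole range of parameters. It shows that a certain closed set of double zeros is relatively open in $[0.67,0.71]$, hence is the whole interval. The numerical input is a table of values of $21$ polynomials, of degree at most $20$, at rational points. The density theorem needs only a segment of trapped translations, together with a real-variable perturbation argument.

The results are stated in Section 2, and traps are set up in Section 3. Section 4 deals with the interval $[0.67,1)$, and Section 5 with the density of the interior. Two technical lemmas are proved in Section 6.

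\section{Preliminaries on IFS and statement of results}

We write points of $\R^2$ as $(u,v)$, and put
\[
\bob=(1,0),\qquad T_\lam=\lam\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
Then $T_\lam^j\bob=\lam^j(1,j)$ for all integers $j$. So if $g$ is a power series with bounded coefficients, possibly divided by a power of $x$, then
\begin{equation}\label{eq-jet}
g(T_\lam)\bob=(g(\lam),\lam g'(\lam)).
\end{equation}
We need the following standard facts.

\begin{prop}[see {\cite[\S2]{SS}}]\label{prop-known}
Let $T$ be a linear contraction of $\R^2$ with cyclic vector $\bob$. The attractor of the iterated function system $\{T\bx,T\bx+\bob\}$ is connected if and only if $f(T)\bob=0$ for some $f\in\Bk$. This equation holds if and only if $f$ vanishes at the eigenvalues of $T$, with their algebraic multiplicities. If $|\det T|\ge1/2$, the attractor is connected.
\end{prop}

Say that $\lam\in(0,1)$ is \emph{stable} if the attractor is connected for every real matrix $T$ close enough to $T_\lam$. The stable points form an open subset of $\Om_2$, which contains $(2^{-1/2},1)$. Say that $f\in\Bk$ is \emph{exceptional} if its coefficients are eventually all $+1$, or eventually all $-1$. Let $\lam_*=0.68232\ldots$ be the real root of $1-x-x^3$.

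The main theorem of \cite{SS} states that $\alpha_2\in(0.6684755,0.6684757)$ and that the intervals
\begin{gather*}
I_1=(0.668478,0.668489),\quad I_2=(0.668632,0.668654),\\
I_3=(0.669282,0.669306),\quad I_4=(0.669327,0.669333),\quad I_5=(0.669343,0.669352)
\end{gather*}
lie in distinct components of $(0,1)\setminus\Om_2$.

\begin{theorem}\label{th-main}
{\bf (i)} The interval $[0.67,1)$ lies in the interior of $\Om_2$, so $\wtil\alpha_2<0.67$. All its points, except possibly $\lam_*$, are stable.

{\bf (ii)} Let $\lam\in\Om_2$. If $\lam$ is a double zero of a non-exceptional series in $\Bk$, then $\lam$ is a limit of stable points. Otherwise $\lam$ is isolated in $\Om_2$, and $1/\lam$ is an algebraic integer. In particular, every non-isolated point of $\Om_2$ is a limit of interior points.

{\bf (iii)} Each of the six pieces into which $I_1,\ldots,I_5$ divide $\Om_2$ contains an interval of stable points. The infimum of the interior of $\Om_2$ lies in $(0.6684755,0.6684757)$.
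\end{theorem}

Part (i) is proved in Section 4, and parts (ii) and (iii) in Section 5. Only (iii) relies on the computer-assisted results of \cite{SS}.

\begin{remark}
We do not know whether $\Om_2$ has isolated points. By (ii) and the theorem of \cite{E1}, either $\Om_2$ has infinitely many components which are nondegenerate intervals, or it has infinitely many isolated points. We expect the former, but do not prove it.
\end{remark}

The other two connectedness loci are
\begin{align*}
\Mk&=\{z\in{\mathbb C}:\ |z|<1,\ f(z)=0\ \mbox{for some}\ f\in\Bk\},\\
\Nk&=\{(\gamma,\lam)\in(-1,1)^2:\ f(\gamma)=f(\lam)=0\ \mbox{for some}\ f\in\Bk\}.
\end{align*}

\begin{cor}
If $\lam\in[0.67,1)$ and $\lam\ne\lam_*$, then $\lam$ is an interior point of $\Mk$ and $(\lam,\lam)$ is an interior point of $\Nk$. Every non-isolated point of $\Om_2$ is a limit of real numbers with these two properties.
\end{cor}

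{\em Proof.} The matrix $\left(\begin{smallmatrix}s&\eps\\ s&s\end{smallmatrix}\right)$ has eigenvalues $s\pm\sqrt{s\eps}$. As $(s,\eps)$ runs over a neighborhood of $(\lam,0)$, we obtain all real pairs and all conjugate pairs close to $(\lam,\lam)$. Hence every stable $\lam$ has both properties. \qed

\section{Traps for double roots}

Fix $\lam\in(0,1)$. Choose a norm on $\R^2$ and $\rho<1$ such that all $T$ in a neighborhood of $T_\lam$ are invertible and satisfy $\|T\|\le\rho$. Only such $T$ are considered below.

Let $\Sigma=\{0,1\}^\Nat$. For a finite word $\omega$ and $X\subset\Sigma$, let $\omega X=\{\omega\xi:\xi\in X\}$ and $[\omega]=\omega\Sigma$. Put
\[
\pi_T(\xi)=\sum_{j=1}^\infty\xi_jT^j\bob,\qquad L_T=\pi_T(\Sigma),\qquad\bz_T=\pi_T(111\ldots).
\]
As $T\to T_\lam$, we have $\pi_T\to\pi_{T_\lam}$ uniformly on $\Sigma$. On $L_{T_\lam}$ the coordinate $v$ attains its minimum only at the origin, and its maximum only at $\bz_{T_\lam}$.

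Let $\Fk\subset\Bk$ be nonempty and closed under coefficientwise limits, and let
\[
\delta=\delta_\Fk(T)=\min_{f\in\Fk}\|f(T)\bob\|.
\]
Take a minimizer $f=1+\sum a_jx^j$. Define $e,e'\in\Sigma$ by letting $e_j=1$ exactly when $a_j\ge0$, and $e'_j=1$ exactly when $a_j\le0$. Then $a_j=e_j-e'_j$, so
\begin{equation}\label{eq-hop}
\|\bob+\pi_T(e)-\pi_T(e')\|=\delta,\qquad\|\pi_T(\omega1e)-\pi_T(\omega0e')\|\le\delta
\end{equation}
for every word $\omega$.

A set is \emph{$t$-chained} if, for every $\tau>t$, any two of its points are joined by a finite sequence in the set with steps of length at most $\tau$. The next lemma is a version of the short hop lemma \cite[Lemma 5.2.2]{CKW}.

\begin{lemma}\label{lem-hop}
Each set $\pi_T[\omega]$, including $L_T$, is $\delta$-chained.
\end{lemma}

{\em Proof.} Let $t$ be the least number such that $L_T$ is $t$-chained. The sets $\pi_T[0]$ and $\pi_T[1]$ are translates of $TL_T$, so they are $\rho t$-chained. By (\ref{eq-hop}), their distance is at most $\delta$. Hence $t\le\max(\delta,\rho t)$, and so $t\le\delta$. Every $\pi_T[\omega]$ is an image of $L_T$ under a map which does not increase distances. \qed

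\medskip

An \emph{$\Fk$-arch} is a triple $(X_{-1},X_0,X_1)$ of closed subsets of $\Sigma$, with $000\ldots\in X_{\pm1}$, such that
\[
\Gamma_T=\bigcup_{j=-1}^1\bigl(j\bob+\pi_T(X_j)\bigr)
\]
is $\delta_\Fk(T)$-chained for every $T$. Note that $\pm\bob\in\Gamma_T$. The arch \emph{traps} $\bw=(u,v)$ if $|u|<1$, $v\ge0$, and $\Gamma_{T_\lam}$ misses two closed vertical rays: the ray $\ell_-$ going down from $\bw$, and the ray $\ell_+$ going up from $\bw+\bz_{T_\lam}$.

\begin{lemma}\label{lem-segment}
The triple $(\Sigma,\Sigma,\Sigma)$ is a $\Bk$-arch. It traps $(u,0)$ whenever $0<|u|<1$.
\end{lemma}

{\em Proof.} It is an arch by (\ref{eq-hop}) and Lemma~\ref{lem-hop}. The only lowest points of $\Gamma_{T_\lam}$ are $j\bob$, and its only highest points are $\bz_{T_\lam}+j\bob$, for $j=-1,0,1$. \qed

\medskip

An \emph{$\Fk$-prefix} is a pair $(P,n)$, where $n\ge1$ and $P$ is a polynomial of degree less than $n$, such that $P+x^ng\in\Fk$ for all power series $g$ with coefficients in $\{-1,0,1\}$. Put
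\[
\bw_{P,n}(T)=T^{-n}P(T)\bob.
\]
The following proposition adapts \cite[Proposition 7.1.6]{CKW}.

\begin{prop}\label{prop-trap}
Suppose that $\lam$ is a double zero of a series in $\Fk$. Let $R\subset\R^2$ be compact, and suppose that for each $\bw\in R$, either $\bw$ or $-\bw$ is trapped by an $\Fk$-arch. Then there are $\eps>0$ and an open neighborhood $\Uk$ of $T_\lam$ with the following property. If $T\in\Uk$ and ${\rm dist}(\bw_{P,n}(T),R)<\eps$ for some $\Fk$-prefix $(P,n)$, then $f(T)\bob=0$ for some $f\in\Fk$.
\end{prop}

{\em Proof.} By compactness it suffices to consider one trapped vector $\bw$, and to assume that one of the vectors $\pm\bw_{P,n}(T)$, call it $\bw'$, is close to $\bw$.

Let $\sigma$ be the polygonal path with vertices $\bob,(1,-1),(-1,-1),-\bob$. The set $\bw+L_{T_\lam}$ lies in $\{v\ge0\}$ and meets $\{v=0\}$ at most in $\bw$. Since $|u|<1$, the following pairs of closed sets are disjoint:
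\begin{itemize}
\item $\bw+L_{T_\lam}$ and $\sigma$;
\item $\ell_+$ and $\Gamma_{T_\lam}\cup\sigma$;
\item $\ell_-$ and the union of $\Gamma_{T_\lam}$ with the two vertical sides of $\sigma$.
\end{itemize}
In each pair one set is compact. So we can fix $\eta\in(0,1)$ smaller than one third of each of the three distances.

By (\ref{eq-jet}) and the hypothesis on $\lam$, we have $\delta=\delta_\Fk(T)\to0$ as $T\to T_\lam$. Suppose that $\delta>0$, and choose $\tau$ with $\delta<\tau<\min(2\delta,\delta/\rho)$. There is a polygonal path $\gamma_1$ from $-\bob$ to $\bob$ with vertices in $\Gamma_T$. There is also a polygonal path $\gamma_2$ from $\bw'$ to $\bw'+\bz_T$ with vertices in $\bw'+L_T$. Both can be taken with edges of length at most $\tau$. If $\Uk$ and $\eps$ are small enough, independently of $(P,n)$, then $\gamma_1$ lies within $\eta$ of $\Gamma_{T_\lam}$, $\gamma_2$ lies within $\eta$ of $\bw+L_{T_\lam}$, and the endpoints of $\gamma_2$ lie within $\eta$ of $\bw$ and $\bw+\bz_{T_\lam}$.

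Consider the closed curve formed by $\gamma_1$ and $\sigma$. The downward ray from $\bw'$ meets it exactly once, crossing the horizontal side of $\sigma$. So its winding number about $\bw'$ is $\pm1$. The upward ray from $\bw'+\bz_T$ misses the curve, so its winding number about that point is $0$. Therefore $\gamma_2$ meets the curve. As $\gamma_2$ misses $\sigma$, it meets $\gamma_1$.

It follows that there are vertices $\bx=j\bob+\pi_T(\xi)$ of $\gamma_1$ and $\by=\bw'+\pi_T(\xi')$ of $\gamma_2$ with $\|\by-\bx\|\le\tau$. The series $g=j+\sum_{i\ge1}(\xi_i-\xi'_i)x^i$ has coefficients in $\{-1,0,1\}$, and $\by-\bx=\bw'-g(T)\bob$. If $\bw'=\pm\bw_{P,n}(T)$, then $f=P\mp x^ng$ belongs to $\Fk$, and
\[
\|f(T)\bob\|=\|T^n(\by-\bx)\|\le\rho\tau<\delta.
\]
This contradicts the definition of $\delta$. Hence $\delta=0$. \qed

\section{Existence of intervals I: the interval $[0.67,1)$}

A larger trapped region becomes available when the first few coefficients are known. Let $\Bk^*$ be the set of series in $\Bk$ such that
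\[
a_1=a_2=a_3=-1,\quad a_4=1,\quad a_5\ge0,\quad\mbox{and either}\ \ a_6\ge0\ \ \mbox{or}\ \ a_7,a_8,a_9\ge0.
\]
For $\mu\in\{0.67,0.68\}$ we use the constants
\[
\begin{array}{c|ccc|ccc}
\mu&t_1&t_2&t_3&c_1&c_2&c_3\\ \hline
0.67&0.95&0.63&0.41&1.23&0.82&0.55\\
0.68&0.99&0.67&0.45&1.36&0.92&0.62
\end{array}
\]
With the convention $\min\emptyset=+\infty$, define
\begin{align*}
\psi_\mu(t)&=\min\{kt+c_k:\ 1\le k\le3,\ t_k\le t\},\\
h_\mu(u)&=\min\{4(1+u),\ \psi_\mu(1+u),\ \psi_\mu(u)\},\\
G_\mu&=\{(u,v):\ |u|<1,\ -h_\mu(-u)<v<h_\mu(u)\}.
\end{align*}
Note that $G_\mu=-G_\mu$.

\begin{lemma}\label{lem-arch}
Let $\mu\in\{0.67,0.68\}$ and $\mu\le\lam\le0.71$. There is a $\Bk^*$-arch which traps every point of $G_\mu$ with $v\ge0$.
\end{lemma}

The proof is given in Section 6. We next find prefixes whose vectors lie in $G_\mu$.

\begin{lemma}\label{lem-table}
Let $\lam\in[0.67,0.6822]\cup[0.6824,0.71]$. There are $\mu\in\{0.67,0.68\}$, with $\mu\le\lam$, and a $\Bk^*$-prefix $(P,n)$ such that $\bw_{P,n}(T_\lam)\in G_\mu$.
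\end{lemma}

\begin{table}[t]
\centering\scriptsize
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|ll|r|l|rr|rr|rr|}
\hline
$\lam_0$&$\lam_1$&$n$&$D$&$u(\lam_0)$&$u(\lam_1)$&$v(\lam_0)$&$v(\lam_1)$&$h_-$&$h_+$\\ \hline
.67&.6702&16&$5,8,12,14$&$-.9066$&$-.9069$&$-2.094$&$.022$&2.63&.37\\
.6702&.6707&15&$5,8,12$&$-.1157$&$-.1160$&$-2.085$&$1.394$&2.34&2.58\\
.6707&.6718&13&$5,8$&$-.2319$&$-.2318$&$-1.639$&$1.682$&2.46&2.35\\
.6718&.6725&14&$6^2$&$-.3063$&$-.3058$&$-1.165$&$2.067$&2.53&2.20\\
.6725&.67256&17&$6^2,15,16^2$&$.7955$&$.7956$&$1.435$&$2.326$&.81&2.41\\
.67256&.67262&20&$5,9,10,13,15,16$&$-.4651$&$-.4651$&$-1.678$&$1.184$&1.94&2.13\\
.67262&.67268&20&$6^2,15,16,17^2,18^2,19^2$&$.5178$&$.5178$&$-1.059$&$1.849$&1.92&2.10\\
.67268&.67285&17&$5,9,10,13,15$&$-.7801$&$-.7803$&$-2.261$&$.179$&2.38&.87\\
.67285&.6731&16&$5,9,10,13$&$-.0388$&$-.0391$&$-1.891$&$.494$&2.26&2.19\\
.6731&.67414&14&$5,9,10$&$-.2052$&$-.2048$&$-1.970$&$2.383$&2.43&2.40\\
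.67414&.67423&20&$5,9,11,12,14,15,17$&$-.2901$&$-.2902$&$-2.094$&$1.877$&2.52&2.23\\
.67423&.6746&14&$5,9,11,12$&$-.8278$&$-.8287$&$-2.420$&$-.909$&2.47&.68\\
.6746&.6765&11&$5,9$&$-.7095$&$-.7118$&$-1.952$&$.312$&2.23&1.13\\
.6765&.68&10&$5$&$-.0033$&$-.0056$&$-1.748$&$.836$&2.23&2.21\\ \hline
.68&.6822&10&$5$&$-.0056$&$-.0004$&$.836$&$2.314$&2.36&2.35\\
.6824&.6831&15&$5,11,12^2,13^2,14^2$&$-.0002$&$-.0009$&$-2.086$&$.864$&2.36&2.35\\
.6831&.68382&15&$6,7,10,11$&$-.0036$&$-.0030$&$-1.226$&$2.291$&2.36&2.35\\
.68382&.68387&21&$6,8^2,11,17,18^2,19^2,20^2$&$-.0836$&$-.0836$&$-.836$&$1.572$&2.44&2.75\\
.68387&.6855&12&$6,7,10$&$-.6902$&$-.6927$&$-2.275$&$.147$&2.30&1.21\\
.6855&.6903&11&$6,7$&$-.0161$&$-.0132$&$-1.833$&$2.523$&2.37&2.86\\
.6903&.7&8&$6$&$-.7225$&$-.7368$&$-2.275$&$.139$&2.36&.98\\
.7&.71&7&empty&$-.0872$&$-.1030$&$-1.847$&$-.430$&2.44&2.69\\ \hline
\end{tabular}
\medskip
\caption{The prefixes for Lemma~\ref{lem-table}. Here $j^2$ means that $j$ occurs twice in $D$. We take $\mu=0.67$ in the upper block and $\mu=0.68$ in the lower one. The values of $u$ and $v$ are correct to one unit in the last digit.}
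\label{tab}
\end{table}

{\em Proof.} Each row of Table~\ref{tab} specifies an interval $[\lam_0,\lam_1]$, an integer $n$ and a list $D$. Put
\[
P(x)=\sum_{j<n}a_jx^j=1-x-x^2-x^3+\sum_{j=4}^{n-1}x^j-\sum_{j\in D}x^j.
\]
Then $(P,n)$ is a $\Bk^*$-prefix. By (\ref{eq-jet}), $\bw_{P,n}(T_\lam)=(u(\lam),v(\lam))$, where
\[
u(\lam)=\lam^{-n}P(\lam),\qquad v(\lam)=\lam u'(\lam).
\]
The table lists these functions at $\lam_0$ and $\lam_1$. We show that the endpoint values control the whole interval.

We have $\lam^{n+1}v'(\lam)=S(\lam)$, where $S(\lam)=\sum_{j<n}(n-j)^2a_j\lam^j$. For $0<\lam\le0.71$,
\[
|S'(\lam)|\le(n-1)^2(1-\lam)^{-2}<12(n-1)^2.
\]
Every row satisfies
\[
(n-1)^2(\lam_1-\lam_0)<\tfrac12,\qquad\lam_0^{n+1}\,\frac{v(\lam_1)-v(\lam_0)}{\lam_1-\lam_0}>8.
\]
By the mean value theorem, $S>8$ at some point of $[\lam_0,\lam_1]$, while $S$ varies there by less than $6$. So $v$ is increasing on this interval. Since $u'=v/\lam$, the function $u$ attains its maximum at an endpoint, and $u'\ge-|v(\lam_0)|/\lam_0$. Thus $u(\lam)$ stays in the interval
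\[
J=\Bigl[u(\lam_0)-|v(\lam_0)|\,\frac{\lam_1-\lam_0}{\lam_0},\ \max\{u(\lam_0),u(\lam_1)\}\Bigr]\subset(-1,1).
\]
The numbers $h_\pm$ in the table are lower bounds for $h_\mu$ on $\pm J$, read off from the definition of $h_\mu$. In every row, $-h_-<v(\lam_0)$ and $v(\lam_1)<h_+$. Hence $(u(\lam),v(\lam))\in G_\mu$ throughout $[\lam_0,\lam_1]$. \qed

\medskip

The remaining interval contains $\lam_*$. There we use infinitely many prefixes, all taken from one eventually periodic series. Let
\[
R_*=[-0.03,0.03]\times[-2.33,2.33].
\]
Since $h_{0.68}(u)\ge2.35$ for $|u|\le0.03$, we have $R_*\subset G_{0.68}$.

\begin{lemma}\label{lem-star}
The number $\lam_*$ is a double zero of a series in $\Bk^*$. For every other $\lam\in[0.6822,0.6824]$, there is a $\Bk^*$-prefix $(P,n)$ with $\bw_{P,n}(T_\lam)\in R_*$.
\end{lemma}

This is also proved in Section 6.

\medskip

{\em Proof of Theorem~\ref{th-main}(i).} Let $\Om^*$ be the set of double zeros in $(0,1)$ of series in $\Bk^*$. It is relatively closed, and it contains $\lam_*$. We claim that every $\lam\in\Om^*\cap[0.67,0.71]$ is an interior point of $\Om^*$.

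Suppose first that $\lam\ne\lam_*$. Lemmas~\ref{lem-table} and \ref{lem-star} give a $\Bk^*$-prefix with $\bw=\bw_{P,n}(T_\lam)\in G_\mu$, where $\mu\le\lam$. By Lemma~\ref{lem-arch}, Proposition~\ref{prop-trap} applies with $\Fk=\Bk^*$ and $R=\{\bw\}$. Since $\bw_{P,n}(T)$ is continuous in $T$, every $T$ near $T_\lam$ satisfies $f(T)\bob=0$ for some $f\in\Bk^*$. So $\lam$ is stable and interior to $\Om^*$.

If $\lam=\lam_*$, apply the proposition with $R=R_*$. By Lemma~\ref{lem-star}, its conclusion holds for $T=T_{\lam'}$ whenever $\lam'\ne\lam_*$ is close to $\lam_*$. This proves the claim.

As $[0.67,0.71]$ is connected, it lies in the interior of $\Om^*$, and all its points other than $\lam_*$ are stable. The points of $(0.71,1)$ are stable because $0.71>2^{-1/2}$. \qed

\section{Existence of intervals II: density of the interior}

We first recall a Jensen estimate of the type used in \cite{BBBP}. Suppose that $f\in\Bk$ has $k$ zeros in $|z|\le s$, counted with multiplicity, and let $s<r<1$. Then
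\[
(r/s)^k\le\Bigl(\frac1{2\pi}\int_0^{2\pi}|f(re^{it})|^2\,dt\Bigr)^{1/2}\le(1-r^2)^{-1/2}.
\]
Take $(k,r^2)=(2,2/3)$ and $(k,r^2)=(3,3/4)$. We find that a double zero $\lam\in(0,0.67)$ of $f$ satisfies
\begin{equation}\label{eq-jensen}
\lam>0.62,\qquad f''(\lam)\ne0.
\end{equation}

\begin{lemma}\label{lem-dense}
If $\lam\in(0,0.67)$ is a double zero of a non-exceptional $f\in\Bk$, then $\lam$ is a limit of stable points.
\end{lemma}

{\em Proof.} Write $f=f_n+x^ng_n$, where $\deg f_n<n$, and let $M=1/(1-\lam)$. Since $f$ is not exceptional, there are infinitely many $n$ with $(a_n,a_{n+1})\ne\pm(1,1)$. For these $n$ we have $|g_n(\lam)|\le M-\lam$. Passing to a subsequence, we may assume that $-g_n(\lam)\to z$, where $|z|<M$.

We claim that finitely many maps $y\mapsto(y+d)/\lam$, with $d\in\{-1,0,1\}$, take $z$ to a point $z^*$ with $0<|z^*|<1$. If $1\le y<M$, the choice $d=-1$ keeps $y$ in $[0,M)$ and multiplies $M-y$ by $1/\lam$. So we eventually reach $[0,1)$. Negative $y$ are treated symmetrically. If we arrive at $0$, then $d=1$ followed by $d=-1$ gives $(1-\lam)/\lam^2$, which lies in $(0,1)$ by (\ref{eq-jensen}). This proves the claim. Thus there are $k\ge0$ and a polynomial $Q$ of degree less than $k$, with coefficients in $\{-1,0,1\}$, such that $z^*=\lam^{-k}(z+Q(\lam))$.

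Let $P_n=f_n+x^nQ$, so that $(P_n,n+k)$ is a $\Bk$-prefix. Put
\[
u_n(x)=x^{-n-k}P_n(x)=x^{-n-k}f(x)+r_n(x),\qquad r_n=x^{-k}(Q-g_n).
\]
The functions $r_n'$ are uniformly bounded near $\lam$, and $r_n(\lam)\to z^*$. Let $J_n=[\lam-\lam^{2n/3},\lam+\lam^{2n/3}]$. Uniformly on $J_n$ we have $(x/\lam)^n\to1$ and $x^{-n-k}f(x)=O(\lam^{n/3})$. Hence $u_n\to z^*$ uniformly on $J_n$. At the endpoints of $J_n$,
\[
u_n'(\lam\pm\lam^{2n/3})=\pm\lam^{-k}f''(\lam)\,\lam^{-n/3}(1+o(1)).
\]
By (\ref{eq-jensen}) these values have opposite signs for large $n$. So $u_n'(\lam_n)=0$ for some $\lam_n\in J_n$, and
\[
\bw_{P_n,n+k}(T_{\lam_n})=(u_n(\lam_n),0)\to(z^*,0).
\]
By Lemma~\ref{lem-segment}, Proposition~\ref{prop-trap} applies at $\lam$ with $\Fk=\Bk$ and $R=\{(z^*,0)\}$. For large $n$, its conditions on $T$ hold at $T_{\lam_n}$, and they are open conditions. Hence $\lam_n$ is stable, and $\lam_n\to\lam$. \qed

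\medskip

The next lemma is elementary. Similar arguments for isolated points appear in \cite{Ros} and \cite{E1}.

\begin{lemma}\label{lem-isol}
A non-isolated point $\lam$ of $\Om_2$ is a double zero of a non-exceptional series in $\Bk$.
\end{lemma}

{\em Proof.} Let $\lam_i\to\lam$, where $\lam_i\ne\lam$ is a double zero of $F_i\in\Bk$. We may assume that $F_i\to f$ coefficientwise. Then $f$ has a zero of some order $m\ge2$ at $\lam$. For large $i$ we have $f(\lam_i)\ne0$, so $F_i\ne f$.

Suppose that the coefficients of $f$ are eventually equal to $\kappa\in\{-1,1\}$. For large $i$, the series $D_i=\kappa(f-F_i)$ has coefficients in $\{0,1,2\}$, and its first nonzero coefficient has index $n_i\to\infty$. Therefore, for a constant $K$,
\[
\lam_i^{n_i}\le D_i(\lam_i)\le K\lam_i^{n_i},\qquad0<D_i'(\lam_i)\le Kn_i\lam_i^{n_i}.
\]
At $\lam_i$, the functions $\kappa f$ and $D_i$ have the same value and the same derivative. So $|f'(\lam_i)/f(\lam_i)|\le Kn_i$. Since $f'(x)/f(x)\sim m/(x-\lam)$ as $x\to\lam$, this gives $|\lam_i-\lam|\ge1/(Kn_i)$ for large $i$. Then $|f(\lam_i)|\ge{\rm const}\cdot n_i^{-m}$, which contradicts $|f(\lam_i)|\le K\lam_i^{n_i}$. \qed

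\medskip

{\em Proof of Theorem~\ref{th-main}(ii) and (iii).} The first assertion of (ii) follows from Lemma~\ref{lem-dense} if $\lam<0.67$, and from part (i) otherwise. If all series with a double zero at $\lam$ are exceptional, then $\lam$ is isolated by Lemma~\ref{lem-isol}. For such a series $f$, the product $(1-x)f$ is an integer polynomial with constant term $1$. So $1/\lam$ is an algebraic integer.

In \cite[\S\S3, 5]{SS}, a double zero is constructed in $(0.66847556,0.66847564)$, and one between $I_j$ and $I_{j+1}$ for each $j\le4$. As noted in \cite[\S3]{SS}, the series produced by that construction have infinitely many zero coefficients. So they are not exceptional, and (ii) gives intervals of stable points arbitrarily close to these five zeros. The sixth piece is covered by (i). Together with the bound $\alpha_2>0.6684755$, this proves (iii). \qed

\section{Remaining proofs}

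{\em Proof of Lemma~\ref{lem-arch}.} Let $C_0=[000111]\cup[000110111]$. By the definition of $\Bk^*$, the sequences in (\ref{eq-hop}) satisfy
\[
e\in C_0,\qquad e'\in[1110],
\]
whatever $T$ is. Let $C$ be the closure of the set of sequences which consist of finitely many blocks $1$, $01$, $001$, followed by an element of $C_0\cup[11]$. Thus
\begin{equation}\label{eq-C}
C=C_0\cup001C\cup01C\cup1C\cup[11].
\end{equation}
Define
\[
A=C_0\cup001C\cup01C,\qquad Y=A\cup1A\cup11A\cup[1110],
\]
and take $X_{-1}=Y\cup[000]$, $X_0=Y$, $X_1=[000]$.

\smallskip

{\em Step 1: this is an arch.} Call a subset of $\Sigma$ chained if its image under $\pi_T$ is $\delta$-chained. Call two subsets adjacent if their images are at distance at most $\delta$. By (\ref{eq-hop}), a set containing $\omega0e'$ is adjacent to a set containing $\omega1e$.

The two cylinders in $C_0$ are adjacent, by taking $\omega=00011$. So $C_0$ is chained. Next, consecutive sets in (\ref{eq-C}) are adjacent. For the first three pairs take $\omega=00$, $\omega=0$ and the empty word, and use $C_0\cup[11]\subset C$. The last two sets intersect. Let $t$ be the least number such that $\pi_T(C)$ is $t$-chained. As in Lemma~\ref{lem-hop}, we get $t\le\max(\delta,\rho t)$. Hence $C$ is chained, and so is $A$.

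The set $A$ contains $e$ and $0e'$. So consecutive sets in the list $A,1A,11A,[1110]$ are adjacent, by taking $\omega$ empty, $\omega=1$ and $\omega=11$. Thus $Y$ is chained. Finally, $e\in Y\cap[000]$ and $e'\in Y$. Therefore $X_{-1}$ is chained, and the first relation in (\ref{eq-hop}) joins the three parts of $\Gamma_T$.

\smallskip

{\em Step 2: the position of the arch.} Write $\pi=\pi_{T_\lam}$, so that $\pi(\xi)=\sum\xi_j\lam^j(1,j)$. Let $(u_0,v_0)=(0.426,1.84)$ if $\mu=0.67$, and $(u_0,v_0)=(0.458,2)$ if $\mu=0.68$. Put
\[
Q=\{u\ge u_0,\ v\ge v_0\},\qquad W_k=\{u\ge t_k,\ v\ge ku+c_k\}\quad(k=1,2,3).
\]
Note that $W_1\cup W_2\subset Q$. We have
\begin{equation}\label{eq-cyl}
\begin{gathered}
\pi(C_0)\subset W_3\cap Q,\qquad\pi[00111]\subset W_2,\qquad\pi[0111]\subset W_1,\\
\pi[111]\subset Q\cap(\bob+W_3).
\end{gathered}
\end{equation}
These inclusions follow from the bounds below, in which the free digits contribute nonnegative terms:
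\[
\begin{array}{lll}
\mbox{on }\pi(C_0):&u\ge\mu^4+\mu^5+\mu^6\ge u_0,&v-3u\ge\mu^4+2\mu^5+3\mu^6>0.74;\\
\mbox{on }\pi[00111]:&u\ge\mu^3+\mu^4+\mu^5\ge t_2,&v-2u\ge\mu^3+2\mu^4+3\mu^5>1.1;\\
\mbox{on }\pi[0111]:&u\ge\mu^2+\mu^3+\mu^4\ge t_1,&v-u\ge\mu^2+2\mu^3+3\mu^4>1.6;\\
\mbox{on }\pi[111]:&u\ge\mu+\mu^2+\mu^3\ge1+t_3,&v-3(u-1)\ge3-2\lam-\lam^2>1.
\end{array}
\]
For the second cylinder of $C_0$ we used $\mu+\mu^2+\mu^3>1$. Also, $v\ge\mu+2\mu^2+3\mu^3>2.4$ on $\pi[111]$.

Prefixing the block $0^{k-1}1$ acts on the plane by
\[
\varphi_k(u,v)=\lam^k\bigl(1+u,\ k(1+u)+v\bigr).
\]
For $k=1,2,3$ we have $\mu^k(1+u_0)\ge t_k$ and $\mu^kv_0\ge c_k$. Hence $\varphi_k(Q)\subset W_k$. Moreover,
\[
\mu^3(1+u_0)\ge u_0,\qquad\mu^3\bigl(3(1+u_0)+v_0\bigr)\ge v_0.
\]
(For $\mu=0.67$, the last inequality reads $0.300763\times6.118=1.84006\ldots\ge1.84$.) So $\varphi_k(Q)\subset Q$ for all three $k$. By (\ref{eq-cyl}), also $\varphi_k(\pi[11])\subset Q$. Induction on the number of blocks, followed by taking the closure, gives $\pi(C)\subset Q\cup\pi[11]$. Since $Y\subset C_0\cup001C\cup01C\cup1C$, we conclude that
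\[
\pi(Y)\subset W_1\cup W_2\cup W_3\cup\pi[111].
\]

Now let $(u,v)\in\Gamma_{T_\lam}$ with $|u|<1$. This point does not belong to $\bob+\pi[000]$. If it belongs to $\pi(Y)$, then it lies in some $W_k$, because $u>1$ on $\pi[111]$. So $v\ge\psi_\mu(u)$. Otherwise $(1+u,v)$ lies in $\pi[000]$, or in some $W_k$, or in $\pi[111]\subset\bob+W_3$. These three cases give, respectively,
\[
v\ge4(1+u),\qquad v\ge\psi_\mu(1+u),\qquad v\ge\psi_\mu(u).
\]
Thus $v\ge h_\mu(u)$ in all cases, and the ray $\ell_-$ from any point of $G_\mu$ misses $\Gamma_{T_\lam}$.

Finally, no sequence in any $X_j$ begins with $1111$. So $\Gamma_{T_\lam}$ lies strictly below the height of $\bz_{T_\lam}$. Hence it misses $\ell_+$ for every $\bw$ with $v\ge0$. \qed

\medskip

{\em Proof of Lemma~\ref{lem-star}.} Let
\[
p=1-x-x^3,\qquad r=\frac{1+x}{1+x^5},\qquad q=(1+x^4)\,r,\qquad g=pr=\frac{1-x^2-x^3-x^4}{1+x^5}.
\]
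The series $g$ has coefficients in $\{-1,0,1\}$, so
\[
f=1-x-x^2-x^3+x^4+x^6+x^7+x^8+x^9+x^{10}g
\]
belongs to $\Bk^*$. Expanding, we find
\[
(1+x^5)f=1-x-x^2-x^3+x^4+x^5+2x^9+x^{10}+x^{11}=p^2(1+x)(1+x^4).
\]
Thus $f=p^2q$, and $\lam_*$ is a double zero of $f$.

Write $\theta=x\frac{d}{dx}$. On $[0.6822,0.6824]$ we have
\begin{gather*}
|p|<0.00031,\qquad1.634<-\theta p<1.636,\qquad1.465<r<1.466,\\
1.78<q<1.79,\qquad|\theta r|<1,\qquad|\theta q/q|<1.
\end{gather*}
Therefore $|g|<0.001$ and $2.39<-\theta g<2.40$. Also $\theta f=-pq\kappa$, where $\kappa=-2\theta p-p\,\theta q/q\in(3.26,3.28)$. So $\theta f$ has the sign of $x-\lam_*$, and
\[
|\theta f|<0.002,\qquad0\le f\le(\theta f)^2/18.
\]

Fix $\lam\ne\lam_*$ in this interval, and evaluate all functions at $\lam$. We consider $n=10+5k$ with $k\ge0$, taking $k$ even if $\lam<\lam_*$ and $k$ odd if $\lam>\lam_*$. Put $X=\lam^{-n}|\theta f|$. For the first admissible $k$ we have $0<X<1$. Passing to the next admissible $k$ multiplies $X$ by $\lam^{-10}\in(1,46)$. So we can choose $k$ with
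\[
0.09\le X\le4.2.
\]
Put $U=\lam^{-n}f$, so that $0\le U\le\lam^nX^2/18$. Since $\lam^n<0.022$ and $n\lam^n<0.22$, we obtain $U<0.022$ and $nU<0.06X$.

The part of $f$ of degree less than $n$ is $P=f-(-1)^kx^ng$, and $(P,n)$ is a $\Bk^*$-prefix. By (\ref{eq-jet}), the coordinates of $\bw_{P,n}(T_\lam)$ are
\[
u=U-(-1)^kg,\qquad v=\lam^{-n}\theta f-nU-(-1)^k\theta g.
\]
Hence $|u|<0.03$. By the choice of parity, $|v|=\bigl||\theta g|-X'\bigr|$, where $X'=X\pm nU\in[0.08,4.5]$. Hence $|v|<2.33$, and $\bw_{P,n}(T_\lam)\in R_*$. \qed

\end{document}
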